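\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\gl}{\lambda}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tav}{t_{\mathrm{av}}}
\newcommand{\eqd}{\stackrel{\mathcal L}{=}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf On real eigenvalues, hitting times, and cutoff\\ for banded Markov chains}
\end{center}
\begin{center}
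Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\sl ABSTRACT}\end{center}

A Markov chain on $\{0,\dots,d\}$ with bounded jumps is in general neither reversible nor skip-free, and most of its eigenvalues may be nonreal. We prove that if the nearest-neighbor transition probabilities are bounded below, then every eigenvalue within a fixed distance of~$1$ is real and simple. The distance does not depend on~$d$. Equivalently, the spectrum of a nonnegative band matrix with nondegenerate first off-diagonals is real and simple in a dimension-free neighborhood of its Perron root.

Two theorems on birth-and-death chains then extend to all such chains. First, the passage time from $0$ to $d$ has independent exponential summands whose rates are the small eigenvalues of the generator; so does a fastest strong stationary time, when the time-reversal is stochastically monotone. Second, total variation cutoff is equivalent to Peres's product condition, and the spectrum alone decides whether it occurs.

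\medskip
{\small\noindent\emph{AMS subject classifications.} Primary 60J27, 15B48; secondary 60J10, 60J35, 15A18.}

\section{Introduction and summary}\label{S:intro}

A chain on $\{0,\dots,d\}$ that cannot skip a state on its way up has a passage time law determined by its eigenvalues. The following theorem is due to Karlin and McGregor~\cite{KM} for birth-and-death chains and to Brown and Shao~\cite{BS} in general.

\begin{theorem}[\cite{KM,BS}]\label{T:BS}
Consider an irreducible continuous-time chain on $\{0,\dots,d\}$ whose upward jumps have size one. Make $d$ absorbing, and let $-\nu_1,\dots,-\nu_d$ be the nonzero eigenvalues of the generator. Then the passage time from $0$ to $d$ has Laplace transform $u\mapsto\prod_j \nu_j/(\nu_j+u)$.
\end{theorem}

When the $\nu_j$ are real, the passage time is thus a sum of independent exponential variables. For birth-and-death chains the summands were constructed by Diaconis and Miclo~\cite{DM} and by Fill~\cite{Fill}, who also proved the skip-free analog for fastest strong stationary times. Such representations underlie the cutoff criteria for birth-and-death chains of Diaconis and Saloff-Coste~\cite{DSC} and of Ding, Lubetzky, and Peres~\cite{DLP}.

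Beyond birth-and-death chains, this theory has needed an algebraic reason for the eigenvalues to be real. The general representation in~\cite[Section~5]{Fill} is probabilistic when the eigenvalues and the spectral polynomials are nonnegative. Reversibility supplies both properties (Miclo~\cite{Miclo}), and it is assumed by Basu, Hermon, and Peres~\cite{BHP} in their cutoff criterion for chains with bounded jumps. The other classical source of real eigenvalues is total positivity~\cite{GK}, which is the basis of the recent spectral theory of banded chains in~\cite{BFM}.

Our main result is that in one dimension the eigenvalues governing long-time behavior are real without any such structure.

\begin{theorem}\label{T:real}
For each integer $r\ge1$ and each $\delta>0$ there is $c>0$ with the following property. Let $A$ be a nonnegative square matrix of any order, with spectral radius $\rho>0$, such that
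$$
a_{ij}=0\ \text{ for }|i-j|>r,\qquad a_{i,i+1}\,a_{i+1,i}\ge\delta\rho^2\ \text{ for all }i.
$$
Then every eigenvalue $\theta$ of $A$ with $\Re\theta\ge(1-c)\rho$ is real and algebraically simple.
\end{theorem}

Call a stochastic matrix $P$ on $\{0,\dots,d\}$, $d\ge1$, an \emph{$(r,\delta)$-kernel} if
$$
p_{ij}=0\ \text{ for }|i-j|>r,\qquad p_{ij}\ge\delta\ \text{ for }|i-j|=1.
$$
These are the semi-birth-and-death chains of~\cite{BHP} with reversibility and laziness dropped. They include all uniformly elliptic level-dependent quasi-birth-and-death chains with a bounded number of phases (number the states along a snake). We write $L:=I-P$, and $X$ for the continuous-time chain with generator $-L$. \emph{Throughout, $c$ and $C$ are positive constants depending only on $r$ and $\delta$}, and $\asymp$ and $O(\cdot)$ refer to such constants.

\begin{remark}
(a) The theorem can cover a positive fraction of the spectrum. It does so for every doubly stochastic $(r,\delta)$-kernel (Remark~\ref{R:many}). No separation between eigenvalues is assumed.

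(b) It cannot cover the whole spectrum. For the product of a walk on a path with a biased walk on a $3$-cycle, two thirds of the eigenvalues are nonreal.

(c) Neither hypothesis can be dropped. A biased walk on a long cycle has nonreal eigenvalues arbitrarily close to~$1$. With its natural numbering it violates only the first hypothesis; with the cycle folded in half it violates only the second. For nonreal small eigenvalues of multidimensional diffusions, see~\cite{BM}.
\end{remark}

The next theorem extends the exponential representation to all $(r,\delta)$-kernels. We write $Z(\nu)$ for an exponential variable with rate $\nu$. All summands on one side of an identity in law are independent.

\begin{theorem}\label{T:sum}
Let $P$ be an $(r,\delta)$-kernel, let $X_0=0$, and consider either of two settings.
\begin{enumerate}
\item[\rm(a)] $T$ is the hitting time of $d$, and $\nu_1,\dots,\nu_d$ are the nonzero eigenvalues of $L$ after $d$ is made absorbing.
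\item[\rm(b)] The time-reversal of $X$ is stochastically monotone, $T$ is a fastest strong stationary time, and $\nu_1,\dots,\nu_d$ are the nonzero eigenvalues of $L$.
\end{enumerate}
There is $\eta=\eta(r,\delta)>0$ such that the $\nu_j$ with real part at most $\eta$ are real and distinct, say $\nu_1<\dots<\nu_k$ with $k\ge0$, and for each $\alpha\in(0,\eta]$
\begin{equation}\label{sum}
T+Z(\alpha)\eqd Z(\nu_1)+\dots+Z(\nu_k)+V_\alpha,
\end{equation}
where $V_\alpha\ge0$, $\EE V_\alpha\le\alpha^{-1}+Cd$, and $\Var V_\alpha\le\alpha^{-2}+Cd$. In particular, if $k\ge1$, then
$$
T\eqd Z(\nu_1)+\dots+Z(\nu_{k-1})+V_{\nu_k}.
$$
\end{theorem}

With $\alpha=\eta$, the delay on the left of~\eqref{sum} has bounded mean, and the remainder has mean and variance $O(d)$. Everything slower than ballistic motion is carried by the exponential summands.

For the cutoff criterion, let $\nu_1,\dots,\nu_d$ be the nonzero eigenvalues of $L$, let $\pi$ be the stationary distribution, and set
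$$
\trel:=\max_j\frac1{\Re\nu_j},\qquad \tav:=\sum_j\frac1{\nu_j},\qquad
\tmix(\epsilon):=\inf\Big\{t:\max_x\|\PP_x(X_t\in\cdot)-\pi\|_{\mathrm{TV}}\le\epsilon\Big\}.
$$
A sequence of chains has \emph{cutoff} if $\tmix(\epsilon)/\tmix(1/4)\to1$ for every $\epsilon\in(0,1)$.

\begin{theorem}\label{T:cutoff}
For every $(r,\delta)$-kernel there is a number $h\asymp\tav$ such that
\begin{equation}\label{window}
|\tmix(\epsilon)-h|\le C(r,\delta,\epsilon)\sqrt{\trel\,\tav},\qquad 0<\epsilon<1.
\end{equation}
For a sequence of $(r,\delta)$-kernels, the following are equivalent: cutoff; the product condition $\tmix(1/4)/\trel\to\infty$; and the spectral condition $\tav/\trel\to\infty$.
\end{theorem}

For reversible kernels the equivalence with the product condition, and the window, are due to~\cite{BHP}. Theorem~\ref{T:cutoff} assumes neither reversibility nor monotonicity.

The idea behind Theorem~\ref{T:real} is that for small $\gl$ the equation $Lf=\gl f$, of order up to $2r$, reduces \emph{exactly} to an equation of order two. We cut the state space into blocks of bounded length and attach to each block a $2\times2$ matrix $N(\gl)$ with these properties:
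\begin{enumerate}
\item[(i)] $N(\gl)$ is analytic in a fixed disk and real for real $\gl$.
\item[(ii)] One entry of the product of the matrices equals $\det(L-\gl I)$, up to a zero-free factor.
\item[(iii)] As $\gl$ increases from $0$, each $N(\gl)$ turns all real vectors in the same direction.
\end{enumerate}
The classical argument for Sturm--Liouville problems (see Atkinson~\cite{Atk}) then applies. Property~(iii) takes the place of self-adjointness. It comes from comparing the scale function of the chain with that of its time-reversal over a sufficiently long block.

Section~\ref{S:green} contains the estimates on the Green function behind (i)--(iii). Theorems~\ref{T:real}, \ref{T:sum}, and~\ref{T:cutoff} are proved in Sections~\ref{S:real}, \ref{S:sum}, and~\ref{S:cutoff}, respectively.

\section{The Green function}\label{S:green}

In this section we show that the Green function of an $(r,\delta)$-kernel has the same form as that of a birth-and-death chain, up to a rapidly decaying error. Related contraction estimates and harmonic coordinates are used for random walks on strips in~\cite{BG,DG}.

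Intervals are intervals of integers, intersected with the state space. Put
$$
\omega(x):=1/\pi(x),\qquad R(x,y):=\sum_{x\wedge y\le i\le x\vee y}\omega(i).
$$
Stationarity gives $\pi(x\pm1)\ge\delta\pi(x)$. So $\omega$ changes by a bounded factor over a bounded distance, and the time-reversal $P^*$ is an $(r,\delta^2)$-kernel. Every statement has a mirror image under $x\mapsto d-x$. We call $u$ \emph{harmonic} at $x$ if $Lu(x)=0$, and we use two elementary tools.
\begin{itemize}
\item \emph{Harnack's inequality:} if $Lu(x)\ge0$ and $u\ge0$ on $[x-r,x+r]$, then $u(x\pm1)\le u(x)/\delta$.
\item \emph{The maximum principle:} optional stopping, together with the fact that the chain enters a half-line within its first $r$ states.
\end{itemize}

For a nonempty set $A$, let $\pi(y)G_A(x,y)$ be the expected time spent at $y$ before hitting $A$, starting from $x$. Then $G_A(x,y)=G^*_A(y,x)$, and hence $G_A(x,y)\le G_A(x,x)$. Write $G:=G_{\{0\}}$, so that
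\begin{equation}\label{green}
\pi\,LG(\cdot,y)=\mathbf 1_y-\mathbf 1_0,\qquad f(x)=f(0)+\sum_yG(x,y)\pi(y)Lf(y)\quad\text{for all }f.
\end{equation}
Define the scale functions of $P$ and $P^*$, and an error kernel, by
$$
s(x):=G(x,d),\qquad s^*(y):=G(d,y),\qquad
K(x,y):=\begin{cases}G(x,y)-s(x)&\text{if }x\le y,\\ G(x,y)-s^*(y)&\text{if }x>y.\end{cases}
$$

\begin{lemma}\label{L:scale}
{\rm(a)} $|G(x+1,y)-G(x,y)|\le C\omega(x)$.

{\rm(b)} $|G(\cdot,y)-s|\le C\omega(y)$ on $[0,y+r]$, and $|G(\cdot,y)-s^*(y)|\le C\omega(y)$ on $[y-r,d]$. In particular $|s-s^*|\le C\omega$.

{\rm(c)} For $x\le y$ we have $s(y)-s(x)\ge cR(x,y)-C\min_{[x,y]}\omega$, and likewise for $s^*$.
\end{lemma}

\begin{proof}
(a) With $A=\{x+1\}$, Dynkin's formula gives $G(x,y)-G(x+1,y)=G_A(x,y)-G_A(x,0)$. Both terms lie between $0$ and $G_A(x,x)\le\omega(x)/\delta$.

(b) The function $G(\cdot,y)-s$ is harmonic on $[0,y)$, so its values there are averages of its values on $[y,y+r]$. By~(a), its oscillation on $[0,y+r]$ is therefore at most $C\omega(y)$. It vanishes at $0$, which gives the first bound. The second follows in the same way, since $G(\cdot,y)-s^*(y)$ is harmonic on $(y,d]$ and vanishes at $d$.

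(c) Let $M(i):=\max_{[0,i]}s$. Since $Ls\le0$ on $[0,d)$, this maximum is attained in $(i-r,i]$, so $M(i)\le s(i)+C\omega(i)$. Fix $i\le d-r$ and put $u:=M(i+r)-s$, which is nonnegative on $[0,i+r]$. By~\eqref{green} and stationarity,
$$
1=\sum_{j\le i}\pi(j)Lu(j)=\sum_{j\le i<j'}\big[\pi(j')p_{j'j}u(j)-\pi(j)p_{jj'}u(j')\big]\le C\pi(i)\max_{(i-r,i]}u.
$$
Harnack's inequality lets us replace the maximum by the minimum. Thus $M(i+r)-M(i)\ge c\,\omega(i)$.

Let $v$ minimize $\omega$ on $[x,y]$. Summing over $i=x,x+r,\dots$ with $i+r\le v$ gives
$$
s(v)-s(x)\ge M(v)-M(x)-C\omega(v)\ge cR(x,v)-C\omega(v).
$$
The mirror image is $s(y)-s(v)\ge cR(v,y)-C\omega(v)$. Add the two bounds. For $s^*$, apply the result to $P^*$.
\end{proof}

The next lemma uses the usual oscillation argument for a boundary Harnack principle. The factor $\omega(x)/R(x,y)$ is what permits arbitrary drifts and traps.

\begin{lemma}\label{L:decay}
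If $x<y$ and the real function $u$ is harmonic on $[0,y)$, then
$$
\osc_{[0,x+r]}u\le Ce^{-c(y-x)}\,\frac{\omega(x)}{R(x,y)}\,\osc_{[0,y+r]}u.
$$
\end{lemma}

\begin{proof}
We may assume that $y\ge x+2r$, that $u(x)=0$, and that the oscillation on the right is~$1$. Let $\phi(v)$ be the probability of entering $[y,d]$ before hitting $x$, starting from $v$. Then $|u|\le\phi$ on $[0,y]$. For $x+r\le j\le y$, let $[\alpha_j,\beta_j]\subseteq[-1,1]$ be the smallest interval such that $\alpha_j\phi\le u\le\beta_j\phi$ on $[0,j]$.

Suppose $j\ge x+2r$. The functions $u-\alpha_j\phi$ and $\beta_j\phi-u$ are nonnegative on $[0,j]$, are harmonic on $(j-2r,j-r]$, and sum to $(\beta_j-\alpha_j)\phi$. By Harnack's inequality, one of them is at least $c(\beta_j-\alpha_j)\phi$ on $(j-2r,j-r]$. Both sides vanish at $x$, so the maximum principle extends this inequality to $[0,j-r]$. Hence $\beta_{j-r}-\alpha_{j-r}\le(1-c)(\beta_j-\alpha_j)$. Also $Pu(x)=0<P\phi(x)$, so $\alpha_{x+r}\le0\le\beta_{x+r}$. It follows that
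$$
|u|\le Ce^{-c(y-x)}\phi\quad\text{on }[0,x+r].
$$

We have $\phi(x\pm1)\le P\phi(x)/\delta$. Harnack's inequality and the maximum principle then give $\phi\le C\,P\phi(x)$ on $[0,x+r]$. Now $P\phi(x)$ is the probability that an excursion of the $P$-chain from $x$ reaches $[y,d]$. For $x<i\le y$, such an excursion visits $[i,i+r)$, and the expected number of visits is $\pi([i,i+r))/\pi(x)$. Therefore
$$
P\phi(x)\le \frac{C\omega(x)}{\max_{[x,y]}\omega}\le C(y-x)\frac{\omega(x)}{R(x,y)},
$$
and the lemma follows.
\end{proof}

We measure $z=(a,b)\in\mathbb C^2$ by the size of the function $a+bs$ near $x$:
$$
\|z\|_x:=|a+bs(x)|+|b|\,\omega(x).
$$

\begin{lemma}\label{L:weights}
There are an integer $\ell=\ell(r,\delta)$ and weights $w(x,y)$ with $1\le w(x,y)\le C^{|x-y|}$ such that
\begin{gather}
w(x,v)w(v,y)\le w(x,y)\quad\text{if $v$ lies between $x$ and $y$},\label{w1}\\
w(x,y)\le Cw(x,v)w(v,y)\quad\text{for all }x,v,y,\label{w2}\\
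\|z\|_y\le Cw(x,y)\|z\|_x,\qquad |K(x,y)|\,\pi(y)\le Ce^{-|x-y|/\ell}/w(x,y).\label{w3}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Gamma(x,y):=\sup_z\|z\|_y/\|z\|_x$. By Lemma~\ref{L:scale}(a), $1\le\Gamma(x,y)\le CR(x,y)/\omega(x)$. Choose $\ell$ so that for $|x-y|=\ell$ the factor in Lemma~\ref{L:decay}, and in its mirror image, is at most $e^{-1}/\Gamma(x,y)$. List the multiples of $\ell$ lying between $x$ and $y$, in order from $x$ to $y$, as $v_0,\dots,v_n$. Put $w(x,y):=\prod_i\Gamma(v_{i-1},v_i)$, an empty product being~$1$.

All the claims but the last are immediate. For the last, suppose $x\le y$ and take $u=G(\cdot,y)-s$. Start from Lemma~\ref{L:scale}(b), apply Lemma~\ref{L:decay} to each pair $(v_{i-1},v_i)$, and use $u(0)=0$. For $x>y$, do the same with $G(\cdot,y)-s^*(y)$ and the mirror image.
\end{proof}

\section{Proof of Theorem~\ref{T:real}}\label{S:real}

Conjugating $A/\rho$ by the diagonal matrix of its Perron vector gives a stochastic matrix $P$ with $p_{i,i+1}p_{i+1,i}\ge\delta$, hence an $(r,\delta)$-kernel. The nonzero eigenvalues $\nu_j$ of $L$ satisfy
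\begin{equation}\label{apriori}
|\nu_j|^2\le2\Re\nu_j,\qquad |\nu_j|\le2,\qquad \prod_j|\nu_j|\ge\delta^d.
\end{equation}
The first two bounds follow from $|1-\nu_j|\le1$. The third follows from the matrix-tree theorem, on keeping only the tree $0\to1\to\dots\to d$. All three persist if $d$ is made absorbing.

By the first bound, it is enough to treat the eigenvalues of $L$ in a disk $|\gl|\le c$. Since $0$ is simple and $|\nu_j|\ge(\delta/2)^d$, we may assume in Section~\ref{SS:rot} that $d$ exceeds any given constant.

\subsection{Reduction to order two}

Consider the following system for a function $f$ and vectors $z_x=(a_x,b_x)$, $0\le x\le d+1$:
\begin{equation}\label{system}
\begin{aligned}
f(x)&=a_x+b_xs(x)+\gl\sum_yK(x,y)\pi(y)f(y),\\
z_{x+1}&=z_x+\gl\,\pi(x)f(x)\,(s^*(x),-1),
\end{aligned}
\qquad 0\le x\le d.
\end{equation}
If $Lf=\gl f$ on $[0,d)$, then $f$ solves~\eqref{system} with
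\begin{equation}\label{ends}
z_0=(f(0),0),\qquad b_{d+1}=\pi(d)\,(Lf-\gl f)(d).
\end{equation}
To see this, insert the definition of $K$ into~\eqref{green}, and use $\sum_y\pi(y)Lf(y)=0$ and $K(\cdot,d)=0$.

\begin{lemma}\label{L:solve}
There is $c_0=c_0(r,\delta)>0$ such that for $|\gl|\le c_0$, each state $o$, and each $z=(a,b)\in\mathbb C^2$, the system~\eqref{system} has exactly one solution with $z_o=z$. This solution is linear in $z$, analytic in $\gl$, and real when $z$ and $\gl$ are real. With $W(x):=w(o,x)e^{|x-o|/(2\ell)}$, it satisfies
$$
|f(x)-a-bs(x)|\le C|\gl|\,W(x)\,\|z\|_o.
$$
\end{lemma}

\begin{proof}
Eliminating the $z_x$ turns the system into $f=a+bs+\gl\mathcal Tf$, where
$$
\mathcal Tf(x):=\Big(\sum_{o\le y<x}-\sum_{x\le y<o}\Big)\pi(y)\big(s^*(y)-s(x)\big)f(y)+\sum_yK(x,y)\pi(y)f(y).
$$
By Lemma~\ref{L:scale}(b), $\|\pi(y)(s^*(y),-1)\|_y\le C$, so~\eqref{w3} gives $\pi(y)|s^*(y)-s(x)|\le Cw(y,x)$. Suppose $|f|\le W$. Then each term of $\mathcal Tf(x)$ is at most $CW(x)e^{-|x-y|/(2\ell)}$ in modulus: use~\eqref{w1} for the first part, and \eqref{w2}--\eqref{w3} for the second. So $\mathcal T$ has operator norm at most $C$ for the norm $\max_x|f(x)|/W(x)$. Since $|a+bs|\le CW\|z\|_o$, the Neumann series proves the lemma.
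\end{proof}

Let $(a(\gl),b(\gl))$ be the value of $z_{d+1}$ for the solution with $z_0=(1,0)$. Let $\Delta(\gl)$ be the $(0,d)$ entry of the adjugate of $L-\gl I$.

\begin{lemma}\label{L:det}
For $|\gl|\le c_0$ we have $\Delta(\gl)\ne0$ and $\pi(d)\det(L-\gl I)=\Delta(\gl)\,b(\gl)$.
\end{lemma}

\begin{proof}
Up to sign, $\Delta(\gl)$ is the minor obtained by deleting row $d$ and column $0$. If it vanished, there would be $f\ne0$ with $f(0)=0$ and $Lf=\gl f$ on $[0,d)$. By~\eqref{ends}, this contradicts the uniqueness in Lemma~\ref{L:solve}. Next, the last column $f$ of the adjugate satisfies $(L-\gl I)f=\det(L-\gl I)\mathbf 1_d$ and $f(0)=\Delta(\gl)$. Apply~\eqref{ends} to this $f$.
\end{proof}

\subsection{Monotone rotation}\label{SS:rot}

For $z=(a,b)$ and $z'=(a',b')$ put $[z,z']:=ba'-ab'$. For every state $o$ we have $|[z,z']|\le\pi(o)\|z\|_o\|z'\|_o$. Given a block of states $B=[o,o')$, define a real $2\times2$ matrix $D$ by
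$$
Dz:=\sum_{x\in B}\pi(x)\,(a+bs(x))\,(s^*(x),-1).
$$
Then
\begin{equation}\label{gram}
[z,Dz]=\sum_{x\in B}\pi(x)\,(a+bs(x))\,(a+bs^*(x)).
\end{equation}
For a reversible chain $s=s^*$, and this is a sum of squares. In general some terms may be negative. The key point is that they are outweighed in a long block.

\begin{lemma}\label{L:positive}
There is $m=m(r,\delta)$ such that if $m\le o'-o\le2m$, then $[z,Dz]\ge c\,\pi(o)\|z\|_o^2$ for all $z\in\mathbb R^2$. Moreover $s(y)-s(x)\ge c\,\omega(x)$ whenever $y-x\ge m$.
\end{lemma}

\begin{proof}
Until $m$ is chosen, constants do not depend on it. Put $u:=a+bs$ and $u^*:=a+bs^*$, and suppose first that $b=1$. Let $x_0$ be the first point of $B$ at which $u\ge0$, or the last point of $B$ if there is none. Suppose $y\in B$ and $y>x_0$, and let $v$ minimize $\omega$ on $[x_0,y]$. By Lemma~\ref{L:scale}(b) and~(c),
$$
u^*(y)=u(x_0)+[s(v)-s(x_0)]+[s^*(v)-s(v)]+[s^*(y)-s^*(v)]\ge cR(x_0,y)-C\omega(v),
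$$
and $u(y)$ obeys the same bound. Since $R(x_0,y)\ge(y-x_0)\omega(v)$, both $u(y)$ and $u^*(y)$ are at least $cR(x_0,y)$ once $y-x_0\ge C_1$, for a constant $C_1$. If $y\in B$ and $y\le x_0-C_1$, the same argument started from $u(x_0-1)<0$ shows that both are at most $-cR(x_0,y)$. Hence
$$
\pi(y)u(y)u^*(y)\ge c\,\pi(y)R(x_0,y)^2\ge c\,\omega(x_0)\qquad\text{if }y\in B,\ |y-x_0|\ge C_1.
$$
At each of the boundedly many other points of $B$,
$$
\pi uu^*\ge-\tfrac14\pi\,(s-s^*)^2\ge-C\omega(x_0).
$$
So we can fix $m$ such that the sum~\eqref{gram} is at least $\omega(x_0)$. By Lemma~\ref{L:scale}(c), we can take $m$ large enough for the second assertion as well.

By homogeneity, $[z,Dz]\ge c\,b^2\omega(o)$ for all real $z$. This suffices when $|u(o)|\le C_2|b|\omega(o)$. In the opposite case, for $C_2$ large enough, both $u$ and $u^*$ stay within $|u(o)|/2$ of $u(o)$ on $B$, and the claim is clear from~\eqref{gram}.
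\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:real}]
Assume $d\ge m$, and partition the state space into blocks with lengths between $m$ and $2m$. For a block $[o,o')$, Lemma~\ref{L:solve} shows that every solution of~\eqref{system} satisfies $z_{o'}=N(\gl)z_o$. Here $N$ is analytic, is real for real $\gl$, and satisfies
\begin{equation}\label{N}
N(\gl)=I+\gl D+O(|\gl|^2)
\end{equation}
in the operator norm belonging to $\|\cdot\|_o$. In particular $N(\gl)$ is invertible for $|\gl|\le c$.

Let $\gl=\alpha+i\beta$ with $\beta>0$ and $|\gl|\le c$. By Cauchy's estimate $N'(\gl)=D+O(|\gl|)$, so
$$
N(\gl)=N(\alpha)\,(I+i\beta\widetilde D),\qquad \widetilde D=D+O(|\gl|).
$$
Put $Q(z):=[\bar z,z]/(2i)=\Im(a\bar b)$. The real matrix $N(\alpha)$ multiplies $Q$ by $\det N(\alpha)>0$. Applying Lemma~\ref{L:positive} to the real and imaginary parts of $z\ne0$ gives, for $c$ small enough,
$$
Q(z+i\beta\widetilde Dz)=Q(z)+\beta\Big(\Re[\bar z,Dz]+O\big(|\gl|\,\pi(o)\|z\|_o^2\big)\Big)>Q(z).
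$$
So each block maps nonzero vectors with $Q\ge0$ to vectors with $Q>0$. Starting from $z_0=(1,0)$, we conclude that
$$
\Im\big(a(\gl)\overline{b(\gl)}\big)>0\qquad\text{for }|\gl|\le c,\ \Im\gl>0.
$$
Thus $b$ has only real zeros in the disk. At such a zero $a\ne0$, because the matrices $N$ are invertible. The function $b/a$ is then analytic nearby and maps points of the upper half-plane into the lower half-plane, so the zero is simple. Lemma~\ref{L:det} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{T:sum}}\label{S:sum}

We treat the two settings together. In setting~(a), from now on $P$ denotes the kernel with $d$ absorbing, and $\pi(d):=1$. In both settings
\begin{equation}\label{cdf}
\PP(T\le t)=e^{-tL}(0,d)/\pi(d).
\end{equation}
In~(b) this holds because monotonicity makes $y=d$ minimize $e^{-tL}(0,y)/\pi(y)$, and the tail of a fastest strong stationary time equals the separation; see~\cite{TTS,Fill}.

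Apply Theorem~\ref{T:real} to $P$ in setting~(b), and to its restriction to $[0,d)$ in setting~(a). We obtain $c_1\in(0,1)$ such that the $\nu_j$ with $\Re\nu_j\le c_1$ are real and simple. What remains is to show that dividing out their factors leaves the transform of a \emph{positive} measure.

\subsection{A factorization}

We use the loop expansion of a determinant; see~\cite[Chapter~9]{LL} for background.

\begin{lemma}\label{L:loops}
There is a random variable $Y\ge0$, with mean and variance at most $Cd$, such that for $\gl<0$
\begin{equation}\label{factor}
\EE e^{\gl T}=\EE e^{\gl Y}\,\exp\int_0^\infty(e^{\gl t}-1)\,\kappa(t)\,\frac{dt}t,
\end{equation}
where, after decreasing $c_1$ if necessary,
\begin{equation}\label{kappa}
\kappa(t)\ge\frac dr\,e^{-t}-1,\qquad\Big|\kappa(t)-\sum_{j=1}^de^{-\nu_jt}\Big|\le Cd\,e^{-c_1t}.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{cdf} and Cramer's rule,
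\begin{equation}\label{cramer}
\EE e^{\gl T}=\frac{\Delta(\gl)}{\Delta(0)}\prod_{j=1}^d\frac{\nu_j}{\nu_j-\gl}.
\end{equation}
The minor $\Delta$ does not involve row $d$, so Lemma~\ref{L:det} shows in both settings that it has no zeros with $|\gl|\le c_0$.

Call a closed path \emph{narrow} if it avoids $d$ and the set of states it visits contains no $r$ consecutive states. Let $\tau_n$ be the contribution of narrow paths to $\tr P^n$. A run of $r$ upward unit steps, or a shorter run ending at $d$, destroys narrowness. Hence
\begin{equation}\label{narrow}
\tau_n\le d\,(1-\delta^r)^{\lfloor n/r\rfloor}.
\end{equation}

Put $\zeta:=1/(1-\gl)$. Expanding the minor gives
$$
\zeta^d\Delta(\gl)=\sum_\gamma p(\gamma)\,\zeta^{|\gamma|}\det(I-\zeta P_\gamma).
$$
The sum is over self-avoiding paths $\gamma$ from $0$ to $d$ with probability $p(\gamma)>0$ and length $|\gamma|$, and $P_\gamma$ is the restriction of $P$ to the states off $\gamma$. Such a path meets every set of $r$ consecutive states. So every closed path avoiding $\gamma$ is narrow, and $\tr P_\gamma^n\le\tau_n$. Therefore
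$$
F(\zeta):=\zeta^d\Delta(\gl)\exp\sum_{n\ge1}\frac{\tau_n\zeta^n}n
=\sum_\gamma p(\gamma)\,\zeta^{|\gamma|}\exp\sum_{n\ge1}\frac{(\tau_n-\tr P_\gamma^n)\,\zeta^n}n
$$
is a power series with nonnegative coefficients. It is divisible by $\zeta^{n_0}$, where $n_0:=\lceil d/r\rceil$. Thus $\zeta^{-n_0}F(\zeta)/F(1)=\EE e^{\gl Y}$, with $Y$ a sum of a random number of standard exponentials.

By~\eqref{narrow} and $|\gamma|\le d$, we have $|F(\zeta)|\le e^{Cd}F(1)$ for $|\zeta|\le1+c$. Also $F(\zeta)\ne0$ for $|\gl|\le c$. In that disk, then, $\log\EE e^{\gl Y}$ is analytic with real part at most $Cd$. The Borel--Carath\'eodory inequality bounds its first two derivatives at $0$ by $Cd$.

Finally, use the identities
$$
\log\frac\nu{\nu-\gl}=\int_0^\infty(e^{\gl t}-1)e^{-\nu t}\,\frac{dt}t,\qquad
\frac{\zeta^n-1}n=\int_0^\infty(e^{\gl t}-1)\frac{e^{-t}t^n}{n!}\,\frac{dt}t.
$$
They turn~\eqref{cramer} into~\eqref{factor}, with
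$$
\kappa(t)=\sum_je^{-\nu_jt}-(d-n_0)e^{-t}-e^{-t}\sum_{n\ge1}\tau_n\frac{t^n}{n!}.
$$
The second bound in~\eqref{kappa} follows from~\eqref{narrow}. The first follows from $\tau_n\le\tr P^n$ and
$1+\sum_je^{-\nu_jt}=e^{-t}\sum_{n\ge0}(\tr P^n)\,t^n/n!$.
\end{proof}

\subsection{Positivity of the remainder}

Removing terms $e^{-\nu_jt}$ from $\kappa$ may leave a function that takes negative values. The next lemma, a saddle-point argument, shows that a small negative part does no harm.

\begin{lemma}\label{L:saddle}
Let $0<\beta\le q\le1$, and let $\kappa_0$ be a real continuous function with
$$
|\kappa_0(t)|\le C_0\,d\,e^{-\beta t},\qquad\kappa_0(t)\ge\frac dr\Big(e^{-t}-\frac{q^2}8e^{-qt}\Big).
$$
Put $\Psi(\gl):=\int_0^\infty(e^{\gl t}-1)\kappa_0(t)\,dt/t$. If $d\ge d_0(r,\beta,C_0)$ and $0<\alpha\le\beta/4$, then $e^{\Psi(\gl)}\alpha/(\alpha-\gl)$ is the moment generating function of a nonnegative random variable.
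\end{lemma}

\begin{proof}
In this proof constants depend on $r$, $\beta$, and $C_0$, and we take $d\ge4r$. Let $\gl\le\beta/2$ and $\xi$ be real, and put $y:=\xi/(1-\gl)$. We have $\int_0^\infty e^{-at}(1-\cos\xi t)\,dt/t=\frac12\log(1+\xi^2/a^2)$ and $(1-\gl)/(q-\gl)\le2/q$. Therefore
\begin{equation}\label{tail}
\Psi(\gl)-\Re\Psi(\gl+i\xi)\ge\frac d{2r}\Big[\log(1+y^2)-\frac{q^2}8\log\Big(1+\frac{4y^2}{q^2}\Big)\Big]\ge\frac d{4r}\log(1+y^2).
\end{equation}
Letting $\xi\to0$, and using the bound on $|\kappa_0|$, we get
\begin{equation}\label{derivs}
\Psi''(\gl)\ge\frac d{2r(1-\gl)^2},\qquad|\Psi^{(j)}(\gl+i\xi)|\le\frac{Cd}{(1-\gl)^j}\quad(j=1,2,3).
\end{equation}
In particular $\Psi'$ maps $(-\infty,\beta/2]$ increasingly onto $(0,t_1]$, where $t_1:=\Psi'(\beta/2)$.

Define the real function
$$
g(t):=\frac1{2\pi}\int_{-\infty}^\infty e^{\Psi(\gl+i\xi)-(\gl+i\xi)t}\,d\xi.
$$
By~\eqref{tail} and Cauchy's theorem, $g$ does not depend on $\gl\le\beta/2$, and $|g(t)|\le(1-\gl)e^{\Psi(\gl)-\gl t}$. Letting $\gl\to-\infty$ shows that $g(t)=0$ for $t<0$. Fourier inversion gives $\int e^{\gl t}g(t)\,dt=e^{\Psi(\gl)}$ for $\gl<\beta/2$.

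For $t\in(0,t_1]$, choose $\gl$ with $\Psi'(\gl)=t$ and substitute $\xi=v/\sqrt{\Psi''(\gl)}$. After division by $e^{\Psi(\gl)-\gl t}$, the integrand is $\exp(-v^2/2+O(|v|^3d^{-1/2}))$, by~\eqref{derivs}. By~\eqref{tail} its modulus is at most $(1+cv^2/d)^{-d/(4r)}\le(1+c'v^2)^{-1}$. So its integral in $v$ tends to $\sqrt{2\pi}$ as $d\to\infty$, uniformly in $\gl$ and $\kappa_0$. Hence $g>0$ on $(0,t_1]$ for large $d$.

Beyond $t_1$, take $\gl=\beta/2$ and use the lower bound on $\Psi''$:
$$
\int_{t_1}^\infty e^{\alpha t}|g(t)|\,dt\le Ce^{\Psi(\beta/2)-(\beta/2-\alpha)t_1}\le Ce^{\Psi(\alpha)-cd}.
$$
For large $d$ this is less than $e^{\Psi(\alpha)}=\int_0^\infty e^{\alpha t}g(t)\,dt$. It follows that $\alpha e^{-\alpha t}\int_0^te^{\alpha u}g(u)\,du\ge0$ for every $t>0$. This function is the required density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sum}]
Put $q:=c_1/2$, and let $\beta\le q$ be a constant to be chosen. Let $k'$ be the number of $\nu_j$ in $(0,\beta]$. By~\eqref{apriori}, $\delta^d\le\beta^{k'}2^{d-k'}$, so
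$$
k'\le d\,\frac{\log(2/\delta)}{\log(2/\beta)}.
$$
Put $\kappa_0(t):=\kappa(t)-\sum_{\nu_j\in(0,\beta]}e^{-\nu_jt}$. Then $|\kappa_0(t)|\le Cd\,e^{-\beta t}$. The eigenvalues with real part in $(\beta,c_1]$ are real, so they contribute positive terms to $\kappa_0$. Thus~\eqref{kappa} gives
$$
\kappa_0(t)-\frac dr\,e^{-t}\ge-\min\big\{k'+1,\ Cd\,e^{-2qt}\big\}\ge-\sqrt{Cd(k'+1)}\;e^{-qt},
$$
with $C$ independent of $\beta$. Fix $\beta$ so small that the hypotheses of Lemma~\ref{L:saddle} on $\kappa_0$ hold whenever $k'\ge1$. Then fix $\eta\le\beta/4$ with $\eta<(\delta/2)^{d_0}$, so that $k\ge1$ forces $d\ge d_0$.

By~\eqref{factor}, the identity~\eqref{sum} is equivalent to
$$
\EE e^{\gl V_\alpha}=\EE e^{\gl Y}\cdot\frac{\alpha\,e^{\Psi(\gl)}}{\alpha-\gl}\cdot\prod_{\nu_j\in(\eta,\beta]}\frac{\nu_j}{\nu_j-\gl}.
$$
If $k\ge1$, Lemma~\ref{L:saddle} provides such a $V_\alpha\ge0$. If $k=0$, take $V_\alpha=T+Z(\alpha)$. In either case, differentiating the logarithm of the display at $0$ bounds the mean and variance. The last assertion of the theorem follows by taking $\alpha=\nu_k$ and cancelling a factor in the transforms.
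\end{proof}

Since $\EE T\ge d/r$, taking $\alpha=\eta$ in~\eqref{sum} gives
\begin{equation}\label{var}
\Var T\le\sum_{j\le k}\nu_j^{-2}+Cd\le\frac{C\,\EE T}{\min_j\Re\nu_j}.
\end{equation}

\section{Proof of Theorem~\ref{T:cutoff}}\label{S:cutoff}

Now $P$ is again an $(r,\delta)$-kernel. Norms and inner products are those of $\ell^2(\pi)$. For real $f$,
\begin{equation}\label{energy}
\Ec(f):=\langle f,Lf\rangle\asymp\sum_{x<d}\pi(x)\big(f(x+1)-f(x)\big)^2.
\end{equation}
Let $0=\sigma_0<\sigma_1\le\dots\le\sigma_d$ be the eigenvalues of $(L+L^*)/2$.

\subsection{Comparison with the reversible chain}

For a general nonreversible chain, a bottleneck need not produce a small eigenvalue. Here it does, by a Sturm comparison.

\begin{proposition}\label{P:sturm}
If $\sigma_j\le c$, then $L$ has at least $j+1$ eigenvalues in the real interval $[0,C\sigma_j]$. Consequently $\trel\asymp1/\sigma_1$.
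\end{proposition}

\begin{proof}
For bounded $d$, \eqref{energy} gives $\sigma_1\asymp1$, so assume $d\ge m$. Let $o_0<o_1<\cdots$ be the left endpoints of the blocks of Section~\ref{SS:rot}, and $N_0,N_1,\dots$ their matrices. For a small constant $\epsilon_0$ define
$$
S_iz:=z+\epsilon_0\gl\,\pi(o_i)\,(a+bs(o_i))\,(s(o_i),-1).
$$
By~\eqref{N} and Lemma~\ref{L:positive}, for $0\le\gl\le c$ and real $z$,
$$
[z,S_iz]\ge0,\qquad[z,N_iz]\ge0,\qquad[S_iz,N_iz]\ge0.
$$
Write nonzero real vectors as positive multiples of $(\cos\theta,-\sin\theta)$, so that $[z,z']$ has the sign of $\sin(\theta'-\theta)$. The matrices $S_i$ and $N_i$ are close to $I$ for $\|\cdot\|_{o_i}$. So they act on $\theta\in\mathbb R$ as increasing homeomorphisms with displacements in $[0,\pi)$, and the displacement of $N_i$ is at least that of $S_i$. Starting from $\theta=0$, the final angles therefore satisfy $\theta_N(\gl)\ge\theta_S(\gl)$. Both are continuous and vanish at $\gl=0$, and $\theta_S$ is strictly increasing.

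The $S_i$ are the transfer matrices of the birth-and-death problem with masses $\epsilon_0\pi(o_i)$ and conductances $1/(s(o_{i+1})-s(o_i))$. By Lemma~\ref{L:positive}, these conductances lie in $(0,C\pi(o_i)]$. At each eigenvalue $0=\mu_0<\mu_1<\cdots$ of that problem $\theta_S$ is a multiple of $\pi$, so $\theta_S(\mu_j)\ge j\pi$. If $\mu_j\le c$, it follows that $b(\gl)$ has at least $j+1$ zeros in $[0,\mu_j]$. They are eigenvalues of $L$ by Lemma~\ref{L:det}.

It remains to bound $\mu_j$. By~\eqref{energy},
$$
\sum_i\frac{(f(o_{i+1})-f(o_i))^2}{s(o_{i+1})-s(o_i)}\le C\Ec(f),\qquad
\|f\|^2\le C\sum_i\pi(o_i)f(o_i)^2+C\Ec(f).
$$
On the span of the first $j+1$ eigenfunctions of $(L+L^*)/2$ we have $\Ec(f)\le\sigma_j\|f\|^2$. If $\sigma_j$ is small, restriction to $\{o_i\}$ is thus injective on this span, and the min-max principle gives $\mu_j\le C\sigma_j$.

The last assertion follows because $\sigma_1\le\Re\nu\le2$ for every nonzero eigenvalue $\nu$ of $L$.
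\end{proof}

\begin{remark}\label{R:many}
If $\pi$ is uniform, then~\eqref{energy} gives $\sigma_j\le C(j/d)^2$. So Theorem~\ref{T:real} applies to at least $cd$ eigenvalues.
\end{remark}

\subsection{Mixing}

As in~\cite{DLP,BHP}, we compare the mixing time with the time to reach a median. Choose a state $\mu$ with $\pi([0,\mu])\ge1/2$ and $\pi([\mu,d])\ge1/2$. Let $U$ and $U'$ be the hitting times of $[\mu,d]$ and $[0,\mu]$, respectively, and put $h:=\max\{\EE_0U,\EE_dU'\}$.

If $v\le x<\mu$, the chain started at $v$ enters $(x-r,x]$ before passing $x$. So it visits $x$ before time $U$ with probability at least $\delta^r$, and
\begin{equation}\label{worst}
\PP_x(U>t)\le\delta^{-r}\,\PP_v(U>t),\qquad v\le x<\mu.
\end{equation}
We also need the sector condition
\begin{equation}\label{sector}
|\langle f,Lg\rangle|\le C\sqrt{\Ec(f)\Ec(g)}.
\end{equation}
To prove it, expand $f$ and $g$ in the functions $\mathbf 1_{[x,d]}$. The number $\langle\mathbf 1_{[x,d]},L\mathbf 1_{[y,d]}\rangle$ is $O(\pi(x))$, and it vanishes if $|x-y|>r$ or $xy=0$. Now use~\eqref{energy}.

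\begin{lemma}\label{L:h}
We have $h\asymp\tav\ge c\,\trel$. Also $\Var_0U\le C\trel h$ and $\PP_\pi(U>t)\le e^{-ct/\trel}$, and the mirror images hold for $U'$.
\end{lemma}

\begin{proof}
Let $x<y$, let $A$ be $\{y\}$ or $[y,d]$, and put $g:=G_A(\cdot,x)$. Then $\langle f,Lg\rangle=f(x)$ for all $f$ vanishing on $A$. Taking $f=g$ gives $g(x)=\Ec(g)\ge c\,g(x)^2/R(x,y)$. Taking $f(v)=\sum_{v\vee x\le i<y}\omega(i)$ in~\eqref{sector} gives $g(x)\ge cR(x,y)$. Thus $G_A(x,x)\asymp R(x,y)$, and
$$
\EE_0U\asymp\sum_{x<\mu}\pi(x)R(x,\mu)\asymp\sum_{i<\mu}\pi([0,i])\,\omega(i),\qquad
\EE_dU'\asymp\sum_{\mu\le i<d}\pi((i,d])\,\omega(i).
$$
For any finite irreducible chain, with $T_y$ the hitting time of $y$, one has $\tav=\sum_{x,y}\pi(x)\pi(y)\EE_xT_y$ and $\EE_xT_y+\EE_yT_x=G_{\{y\}}(x,x)$; see~\cite[Chapter~2]{AF}. Hence
$$
\tav\asymp\sum_{i<d}\pi([0,i])\,\pi((i,d])\,\omega(i)\asymp h.
$$
Each $1/\nu_j$ has real part at least $1/2$, by~\eqref{apriori}. By Theorem~\ref{T:real}, one of them equals $\trel$ unless $\trel\le C$. So $\tav\ge c\,\trel$.

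A function vanishing on $[\mu,d]$ satisfies $\|f\|^2\le2\Var_\pi f\le2\Ec(f)/\sigma_1$. So the semigroup killed on $[\mu,d]$ has norm at most $e^{-\sigma_1t/2}$. With Proposition~\ref{P:sturm}, this gives the tail bound. It also shows that the eigenvalues of $L$ restricted to $[0,\mu)$ have real part at least $c/\trel$. If $\mu\ge1$, merge $[\mu,d]$ into one state and apply~\eqref{var} in setting~(a) to bound the variance.
\end{proof}

\begin{lemma}\label{L:middle}
If $|x-\mu|\le r$, then $\|\PP_x(X_t\in\cdot)-\pi\|_{\mathrm{TV}}\le Ce^{-ct/\trel}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Both $[0,x]$ and $[x,d]$ have stationary mass at least $c$. Apply the Poincar\'e inequality to the parts of $f-f(x)$ on either side of $x$. By~\eqref{energy} and Proposition~\ref{P:sturm}, this gives $\|f-f(x)\|^2\le C\trel\Ec(f)$.

Let $g$ solve $(I+\trel L^*)g=\mathbf 1_x/\pi(x)$. Then $g$ has mean $1$, and
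$$
\|g\|^2+\trel\Ec(g)=g(x)\le1+C\sqrt{\trel\Ec(g)}.
$$
So $\|g\|\le C$. By~\eqref{sector}, the numerical range of $L^*$ lies in a sector $|\Im\gl|\le C\Re\gl$. This implies $\|L^*e^{-tL^*}\|\le C/t$; see~\cite[Section~IX.1.6]{Kato}. The density of $X_t$ with respect to $\pi$ is $e^{-tL^*}(I+\trel L^*)g$, which therefore has norm at most $C$ at $t=\trel$. From then on, its distance from $1$ decays at rate at least $\sigma_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cutoff}]
Put $u:=M\sqrt{\trel h}$, with $M$ large. By Lemma~\ref{L:h}, $u\ge cM\trel$.

By~\eqref{worst}, its mirror image, and Chebyshev's inequality, the chain started anywhere comes within $r$ of $\mu$ by time $h+u$, except with probability $C/M^2$. By Lemma~\ref{L:middle}, its distance from $\pi$ at time $h+2u$ is at most $C/M^2+Ce^{-cM}$.

For the lower bound, suppose by symmetry that $h=\EE_0U$. We may assume $t:=h-2u\ge0$. Fix $\epsilon'\in(0,1/2)$, and let $x'$ be the least state with $\pi([0,x'])\ge\epsilon'$. Averaging~\eqref{worst} over $v\le x'$ gives $\PP_x(U>u)\le Ce^{-cM}/\epsilon'$ for all $x\ge x'$. Hence
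$$
\PP_0(X_t<x')\ge\PP_0(U>t+u)-Ce^{-cM}/\epsilon'\ge1-C/M^2-Ce^{-cM}/\epsilon',
$$
whereas $\pi([0,x'))<\epsilon'$. Choosing $\epsilon'$ small and then $M$ large proves~\eqref{window}.

By~\eqref{window}, the spectral condition implies cutoff. Evaluating an eigenfunction where its modulus is largest gives $\tmix(\epsilon)\ge\trel\log(1/(2\epsilon))$, so cutoff implies the product condition. Finally, \eqref{window} and Lemma~\ref{L:h} give $\tmix(1/4)\le C\tav$, so the product condition implies the spectral condition.
\end{proof}

\begin{remark}
(a) In setting~(b) of Theorem~\ref{T:sum}, with $d\to\infty$, the same spectral condition characterizes separation cutoff from state~$0$. Indeed $\EE T\asymp\tav$ by~\eqref{sum}, so~\eqref{var} shows that $T$ is concentrated if $\tav/\trel\to\infty$. If instead $\tav/\trel$ stays bounded, then $T+Z(\eta)$ has an independent summand $Z(1/\trel)$ of the same order as its mean, so $T$ is not concentrated.

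(b) We have not proved a separation criterion without monotonicity. Also,~\eqref{sum} is an identity in law; we do not construct its summands from the path of $X$ in a nonanticipating way, as is done for birth-and-death chains in~\cite{DM,Fill}.
\end{remark}

\end{document}
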